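\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb{C}}}
\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\cE{{\mathcal{E}}}
\def\cS{{\mathcal{S}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Polynomial connections between idempotents]{Polynomial connections between idempotents and components of algebraic elements in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of J. Esterle, two homotopic idempotents in a Banach algebra are joined by a polynomial path of idempotents. We show that the degree of this path admits no bound, even inside a single connected component of a separable C$^*$-algebra. This solves a problem stated by E. Makai, Jr. and J. Zem\'anek. We also find the optimal bound for every von Neumann algebra: it is $0$ for abelian algebras, $3$ for finite non-abelian algebras, and $4$ in all other cases. In particular, cubic paths do not suffice in $B(\ell^2)$, while quartic paths do. Finally, we settle the conjecture of Makai and Zem\'anek on the distance between connected components of the set of solutions of $(a-\lambda_1)\cdots(a-\lambda_n)=0$. The conjectured lower bound, $\min_{i\neq j}|\lambda_i-\lambda_j|$, holds for self-adjoint solutions in C$^*$-algebras. Without self-adjointness it fails for every choice of $n\geq 3$ distinct roots, and $B(\ell^2)$ contains two components at distance zero.
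\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

How complicated must a path between two homotopic idempotents be? The first answers suggest that very simple paths are enough. Z.V. Kovarik showed that one can use polygonal paths \cite{Ko77}, and J. Zem\'anek described the connected components of the set of idempotents in a Banach algebra as the orbits under finite products of exponentials \cite{Ze79}. In 1983, J. Esterle proved that two idempotents in the same component are always joined by a \emph{polynomial} path of idempotents, and that degree three is enough when they are close to each other \cite{Es83}.\smallskip

The degree produced by Esterle's argument grows with the length of a given homotopy. However, M. Tr\'emon discovered that in the algebra $M_N$ of complex $N\times N$ matrices any two homotopic idempotents are joined by a path of degree at most three, and that this number is optimal for $N\geq 2$ \cite{Tr85}. The same bound was obtained by E. Makai, Jr. and Zem\'anek for idempotents in $B(\ell^2)$ with finite rank or finite nullity \cite{MZ89}, and by Esterle and J. Giol for finite-dimensional real algebras \cite{EsGi04}. Giol also proved that homotopic idempotents in $B(\ell^2)$ are joined by a polygonal path with four segments, and that four segments may be needed \cite{Gi05}. This gives polynomial paths of degree at most eight in that algebra (cf. Remark \ref{r polygonal}).\smallskip

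Makai and Zem\'anek extended the qualitative theory to the set
$$\cE_\Lambda(A)=\{a\in A : (a-\lambda_1)\cdots(a-\lambda_n)=0\},$$
where $\Lambda=\{\lambda_1,\ldots,\lambda_n\}$ consists of $n\geq 2$ distinct complex numbers. They also studied its self-adjoint part, $\cS_\Lambda(A)$, when $A$ is a C$^*$-algebra and $\Lambda\subset\RR$ (see \cite{MZ16,MZ18}). The following questions are stated in \cite[\S 2]{MZ16}.
\begin{enumerate}[$(a)$]
\item Is there a bound for the minimal degree of a polynomial connection which is valid in all Banach algebras? Is there at least a bound depending on the algebra, or on the component? Both questions are recorded as open even for idempotents, and the component of $B(\ell^2)$ with infinite rank and infinite nullity is singled out.
\item Is the distance between two different components of $\cE_\Lambda(A)$, or of $\cS_\Lambda(A)$, at least $\delta(\Lambda):=\min_{i\neq j}|\lambda_i-\lambda_j|$? Makai and Zem\'anek conjectured that it is. For $n=2$ this follows from results of Zem\'anek \cite{Ze79} and S. Maeda \cite{Ma76}. For $n\geq 3$, a weaker positive bound for $\cS_\Lambda(A)$ appears in \cite[Theorem 18]{MZ18}, while for $\cE_\Lambda(A)$ even the positivity of the distance was left open.
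\end{enumerate}

This paper answers both questions. Let $\pd(e,f)$ denote the least degree of a polynomial path of idempotents from $e$ to $f$, and let $\pd(A)$ be the supremum of these numbers over all homotopic pairs in $A$. In section \ref{sec: unbounded} we prove that
$$\pd\big(C([0,1]^m,M_N)\big)\geq 2j+1 \quad\hbox{whenever } N\geq 2,\ j\geq 1 \hbox{ and } m>2(N-1)j$$
(see Theorem \ref{t lower bound}). It follows that the degree is unbounded on one component of $C(Q,M_2)$, where $Q$ is the Hilbert cube. The same happens in the full C$^*$-algebra of a finitely generated group and in the algebra of all operators on a suitable Banach space (Corollary \ref{c unbounded}). The proof compares a finite-dimensional family of paths with the homology of a loop space. This strategy comes from the work of N.C. Phillips on exponential rank and related factorization lengths \cite{Ph94,Ph96}. Lower bounds for factorizations only control those paths which are obtained by conjugating with the factors, so we work instead with the variety of all polynomial loops of idempotents.\smallskip

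Section \ref{sec: von Neumann} contains the positive results. For every von Neumann algebra $M$ we show in Theorem \ref{t von Neumann} that
$$\pd(M)=\begin{cases} 0, & \hbox{if $M$ is abelian,}\\ 3, & \hbox{if $M$ is finite and not abelian,}\\ 4, & \hbox{if $M$ is not finite.}\end{cases}$$
Thus the cubic bound of \cite{Tr85,MZ89} does not extend to the remaining component of $B(\ell^2)$, where the correct value is four. The value is also four for unital purely infinite simple C$^*$-algebras (Corollary \ref{c purely infinite}). The main tool is a construction of quartic paths which works in any Banach algebra.\smallskip

Question $(b)$ is treated in section \ref{sec: distances}. The conjecture is true for $\cS_\Lambda(A)$, by a short spectral argument. On the other hand, if $n\geq 3$, the set $\cE_\Lambda(M_N)$ has two components at distance exactly $|\lambda_3-\lambda_1|/N$, and $\cE_\Lambda(B(\ell^2))$ has two components at distance zero (Theorem \ref{t distance zero}).

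\subsection{Definitions and background}\label{subsec: background} \ \smallskip

All Banach algebras are complex and unital. The set of idempotents in $A$ is denoted by $\cE(A)$, and a \emph{projection} is a self-adjoint idempotent in a C$^*$-algebra. A \emph{polynomial path} in $\cE(A)$ is a polynomial $P$ with coefficients in $A$ such that $P(t)\in\cE(A)$ for $0\leq t\leq 1$. In this case $P^2=P$ holds as an identity of polynomials. Polynomial paths in $\cE_\Lambda(A)$ are defined in the same way.\smallskip

Two idempotents are \emph{homotopic} if they are joined by a continuous path in $\cE(A)$. By \cite{Ze79}, this holds if and only if they lie in the same connected component, if and only if they are conjugate by a finite product of exponentials. Since non-zero idempotents have norm at least one, a path of idempotents which vanishes at one point vanishes everywhere.\smallskip

Idempotents $e$ and $f$ are \emph{equivalent}, written $e\sim f$, if $wv=e$ and $vw=f$ for some $v\in fAe$ and $w\in eAf$. For projections in a C$^*$-algebra this is Murray--von Neumann equivalence. If $e$ and $f$ are homotopic, then $e\sim f$ and $1-e\sim 1-f$. Given arbitrary elements $a,b\in A$, we write
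$$a\preceq b \quad\hbox{if } a=xby \hbox{ for some } x,y\in A.$$
This relation is transitive, and $e\preceq f$ holds whenever $e$ is equivalent to an idempotent in $fAf$.\smallskip

Finally, each $a\in\cE_\Lambda(A)$ has a unique expression $a=\sum_i\lambda_i e_i(a)$, where the \emph{spectral idempotents} $e_i(a)$ are mutually orthogonal and add up to $1$. They are the values at $a$ of the Lagrange interpolation polynomials of $\Lambda$, and hence they depend continuously on $a$.

\section{Polynomial loops and components with unbounded degree}\label{sec: unbounded}

Fix $N\geq 2$, and let $e_{11}$ be the first diagonal matrix unit in $M_N$. We write $\mathcal{R}$ for the set of rank-one idempotents in $M_N$, and we identify the subset of rank-one projections with $\CC P^{N-1}$. The mapping $x\mapsto xx^*/\tr(xx^*)$ retracts $\mathcal{R}$ onto $\CC P^{N-1}$. The loop spaces $\Omega\mathcal{R}$ and $\Omega\CC P^{N-1}$ are based at $e_{11}$, and homology is taken with integer coefficients.\smallskip

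For $d\geq 1$, consider the set of polynomial loops
$$\mathcal{V}_d=\{P\in M_N(\CC[t]) : \deg P\leq d,\ P^2=P,\ P(0)=P(1)=e_{11}\}.$$
This is a complex affine algebraic set, and restriction to $[0,1]$ defines a continuous mapping $\mathcal{V}_d\to\Omega\mathcal{R}$. We shall use the singular version of the Andreotti--Frankel theorem: a complex affine algebraic set of complex dimension $r$ has the homotopy type of a CW complex of dimension at most $r$ (see \cite{Ham83}).

\begin{lemma}\label{l dimension}
The complex dimension of $\mathcal{V}_d$ is at most $(N-1)(d-1)$. Consequently, $H_k(\mathcal{V}_d)=0$ for every $k>(N-1)(d-1)$.
\end{lemma}

\begin{proof}
Take $P\in\mathcal{V}_d$. Its range is a direct summand of rank one of $\CC[t]^N$, which is free because $\CC[t]$ is a principal ideal domain. Hence $P=vw$ for a polynomial column $v=(v_i)$ and a polynomial row $w=(w_i)$ with $wv=1$. The product of a non-zero column and a non-zero row is a non-zero matrix, so $\deg v+\deg w=\deg P$. Since $P(0)=P(1)=e_{11}$, the polynomials $v_i$ and $w_i$ with $i\geq 2$ vanish at $0$ and at $1$. After rescaling we may assume that $v_1(0)=1$.\smallskip

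Given non-negative integers $a,b$ with $a+b=d$, let $Z_{a,b}$ be the algebraic set of all pairs $(v,w)$ with $\deg v\leq a$, $\deg w\leq b$ and $wv=1$ which satisfy these conditions at $0$ and $1$. The mapping $(v,w)\mapsto (v_i,w_i)_{i\geq 2}$ sends $Z_{a,b}$ into a vector space of dimension
$$(N-1)\big(\max\{a-1,0\}+\max\{b-1,0\}\big)\leq (N-1)(d-1).$$
Its fibres are finite. Indeed, on a fibre the product $v_1w_1=1-\sum_{i\geq 2}v_iw_i$ is a fixed polynomial with value $1$ at the origin, and such a polynomial has only finitely many divisors $v_1$ with $v_1(0)=1$. Thus $\dim Z_{a,b}\leq (N-1)(d-1)$. The conclusion follows because $\mathcal{V}_d$ is the union of the images of the finitely many sets $Z_{a,b}$ under the polynomial mapping $(v,w)\mapsto vw$.
\end{proof}

In contrast, the space of all continuous loops has homology in arbitrarily high degrees. We need this classical fact in the following form.

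\begin{lemma}\label{l loop homology}
Let $j\geq 1$, $k=2(N-1)j$ and $Y=(S^{2N-2})^j$. Then $Y$ embeds smoothly in $\RR^{k+1}$, and there is a continuous mapping $\omega:Y\to\Omega\CC P^{N-1}$ for which the induced homomorphism $H_k(Y)\to H_k(\Omega\mathcal{R})$ is non-zero.
\end{lemma}

\begin{proof}
A closed oriented hypersurface $Y'\subset\RR^{l+1}$ has trivial normal bundle in $\RR^{l+1+r}$, and the boundary of a tubular neighbourhood is a hypersurface diffeomorphic to $Y'\times S^r$. This gives the embedding, by induction on $j$.\smallskip

The Pontryagin ring $H_*(\Omega S^{2N-1})$ is a polynomial ring on one generator of degree $2N-2$, represented by a mapping $\sigma:S^{2N-2}\to\Omega S^{2N-1}$ (see \cite[\S\S 3.C and 4.J]{Hat02}). The concatenation $(y_1,\ldots,y_j)\mapsto\sigma(y_1)\cdots\sigma(y_j)$ therefore represents a non-zero class in $H_k(\Omega S^{2N-1})$. Let $\omega$ be its composition with the looped Hopf fibration $\Omega S^{2N-1}\to\Omega\CC P^{N-1}$. The fibre $S^1$ is null-homotopic in $S^{2N-1}$, so the latter mapping is the inclusion of a factor in a homotopy decomposition $\Omega\CC P^{N-1}\simeq S^1\times\Omega S^{2N-1}$. In particular, it is injective on homology. So is the inclusion $\Omega\CC P^{N-1}\to\Omega\mathcal{R}$, which admits a retraction.
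\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{t lower bound}
Let $N\geq 2$, $j\geq 1$ and $m>2(N-1)j$. Then there exists a projection $f\in C([0,1]^m,M_N)$ which is homotopic, through projections, to the constant function $e_{11}$ and satisfies
$$\pd(e_{11},f)\geq 2j+1.$$
\end{theorem}

\begin{proof}
Set $X=[0,1]^m$. Take $k$, $Y$ and $\omega$ from Lemma \ref{l loop homology}, and embed $Y$ smoothly in the interior of $X$. The space of all paths in $\CC P^{N-1}$ starting at $e_{11}$ is contractible, and the pair $(X,Y)$ has the homotopy extension property. Hence $\omega$ extends to a continuous family $(\gamma_x)_{x\in X}$ of paths in $\CC P^{N-1}$ with $\gamma_x(0)=e_{11}$. Define $f(x)=\gamma_x(1)$. Then $f$ is homotopic to $e_{11}$ through projections, and $f(y)=e_{11}$ for all $y\in Y$.\smallskip

Let $P$ be a polynomial path of idempotents from $e_{11}$ to $f$, of degree at most $d$, where $d\geq 1$. Evaluation at $x\in X$ gives a polynomial path $P_x$ in $\mathcal{R}$ with the same endpoints as $\gamma_x$. Let $\ell_x\in\Omega\mathcal{R}$ be the loop which follows $P_x$ and then returns along $\gamma_x$. Since $X$ is contractible, the mapping $x\mapsto\ell_x$ is homotopic to a constant mapping, with value $\ell$, say. We obtain homotopies
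$$\big(y\mapsto P_y\big)\ \simeq\ \big(y\mapsto\ell_y\cdot\gamma_y\big)\ \simeq\ \big(y\mapsto\ell\cdot\omega(y)\big)$$
between mappings from $Y$ to $\Omega\mathcal{R}$. Concatenation with the fixed loop $\ell$ is a homotopy equivalence of $\Omega\mathcal{R}$. Therefore $y\mapsto P_y$ induces a non-zero homomorphism on $H_k$.\smallskip

This mapping factors through $\mathcal{V}_d$, and thus $H_k(\mathcal{V}_d)\neq 0$. Lemma \ref{l dimension} now gives $2(N-1)j=k\leq (N-1)(d-1)$, that is, $d\geq 2j+1$.
\end{proof}

In the next corollary $Q=[0,1]^{\mathbb{N}}$ is the Hilbert cube and $\mathbb{F}_2$ is the free group on two generators.

\begin{corollary}\label{c unbounded}
Let $A$ be one of the following algebras:
\begin{enumerate}[$(a)$]
\item $C(Q,M_2)$;
\item the full group C$^*$-algebra of the free product $(\ZZ/2\ZZ)*\mathbb{F}_2$;
\item $B(X\oplus X)$, where $X$ is a Banach space whose Calkin algebra is isomorphic to $C(Q)$.
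\end{enumerate}
Then there is an idempotent $e\in A$ such that $\pd(e,\cdot)$ is unbounded on the connected component of $e$. Moreover, for every $\Lambda$, the minimal degree of a polynomial connection is unbounded on some component of $\cE_\Lambda(A)$.
\end{corollary}

Spaces as in $(c)$ exist by a theorem of P. Motakis, according to which $C(K)$ is a Calkin algebra for every compact metric space $K$ \cite{Mo24}.

\begin{proof}
Suppose that $\pi:A\to C([0,1]^m,M_N)$ is a continuous unital surjective homomorphism, and that $\pi(e)=e_{11}$ for some $e\in\cE(A)$. The projection $f$ in Theorem \ref{t lower bound} is conjugate to $e_{11}$ by a product of exponentials. By lifting the exponents we find an idempotent $\widetilde f$, homotopic to $e$, with $\pi(\widetilde f)=f$. Clearly $\pd(e,\widetilde f)\geq\pd(e_{11},f)$. It thus suffices to find such homomorphisms for one fixed $e$, with $m/N$ arbitrarily large.\smallskip

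In case $(a)$ we take $e=e_{11}$ and restrict to the finite-dimensional faces of $Q$. Case $(c)$ follows by composing with the quotient mapping from $B(X\oplus X)=M_2(B(X))$ onto $C(Q,M_2)$.\smallskip

The algebra in $(b)$ is the universal unital C$^*$-algebra generated by a projection $e$ and two unitaries $u_1,u_2$. Let $m=N(N-1)/2$, and denote the coordinates of $[0,1]^m$ by $x_{rs}$, $1\leq r<s\leq N$. Let $h(x)$ be the real symmetric matrix with zero diagonal and entries $1+x_{rs}$ above the diagonal. We define $\pi$ by sending $e$ to $e_{11}$, $u_1$ to a constant diagonal unitary with distinct eigenvalues, and $u_2$ to $\exp(ih/N)$. The range of $\pi$ contains the diagonal matrix units. It also contains $h$, by functional calculus, because $\|h/N\|\leq 2$. Hence it contains the elements $(1+x_{rs})e_{rs}$, and consequently the elements $e_{rs}$ and $x_{rs}e_{ss}$. By the Stone--Weierstrass theorem $\pi$ is onto, and $m/N\to\infty$ as $N\to\infty$.\smallskip

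For the last statement, consider a path in $\cE_\Lambda(A)$ starting at $\lambda_1e+\lambda_2(1-e)$. The spectral idempotents for $\lambda_3,\ldots,\lambda_n$ vanish at its initial point, and hence everywhere. So the path has the form $\lambda_2+(\lambda_1-\lambda_2)P(t)$ with $P(t)\in\cE(A)$, and the first statement applies.
\end{proof}

\begin{remark}\label{r polygonal}
A polygonal path of idempotents with $k$ segments gives a polynomial path of degree at most $2k$, by the method of \cite{Es83}. Namely, if $e+tz$ is an idempotent for $0\leq t\leq 1$, then $z^2=0$ and $ez+ze=z$. The element $x=z(2e-1)$ satisfies $x^2=0$ and $e+z=(1+x)e(1-x)$. If $x_1,\ldots,x_k$ correspond to the successive segments, the required path is
$$(1+tx_k)\cdots(1+tx_1)\,e\,(1-tx_1)\cdots(1-tx_k).$$
Thus the number of segments is also unbounded for the idempotents in Corollary \ref{c unbounded}.
\end{remark}

\section{The optimal degree in von Neumann algebras}\label{sec: von Neumann}

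We begin with three results which are valid in any Banach algebra $A$. The first one provides the lower bounds.

\begin{proposition}\label{p obstructions}
Let $e,f\in\cE(A)$ be joined by a polynomial path $P$ in $\cE(A)$.
\begin{enumerate}[$(a)$]
\item If $ef=fe=0$ and $\deg P\leq 2$, then $e=f=0$.
\item If $ef=fe=f$ and $\deg P\leq 3$, then $e=f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $P(0)=e$ and $P(1)=f$.\smallskip

$(a)$ Write $P=L+t(1-t)c$, where $L=(1-t)e+tf$ and $c\in A$. We have $L^2-L=-t(1-t)(e+f)$. Dividing the identity $P^2-P=0$ by $t(1-t)$ we get
$$Lc+cL-c+t(1-t)c^2=e+f.$$
Multiply by $e$ on both sides. At $t=0$ we obtain $ece=e$, and at $t=1$ we obtain $-ece=e$. Hence $e=0$, and so $f=0$.\smallskip

$(b)$ Consider the polynomials
$$R=e-ePe,\quad B=eP(1-e),\quad C=(1-e)Pe,\quad D=(1-e)P(1-e).$$
The last three vanish at $0$ and at $1$. The identity $P^2=P$ yields
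$$D=CB+D^2,\qquad RB=BD,\qquad R-R^2=BC.$$
By the first equality, $D$ is divisible by $t^2(1-t)^2$. Its degree is at most three, so $D=0$. Then $RB=0$, and $R^2-R^3=RBC=0$. It follows that $R^2$ is a path of idempotents. Since $R(0)=0$, we conclude that $e-f=R(1)^2=0$.
\end{proof}

Our paths will have the form $V(t)W(t)$, where $V$ and $W$ are polynomials with coefficients in $Ag$ and $gA$, respectively, for some idempotent $g$. If $W(t)V(t)=g$, then $V(t)W(t)$ is an idempotent. The next lemma is an algebraic form of the known cubic connection between idempotents whose ranges have a common complement (compare \cite{Tr85,MZ89,EsGi04}).

\begin{lemma}\label{l cubic}
Let $g\in\cE(A)$, $v_0,v_1\in Ag$ and $w_0,w_1,w\in gA$ satisfy $w_iv_i=wv_i=g$ for $i=0,1$. Then the idempotents $v_0w_0$ and $v_1w_1$ are joined by a polynomial path in $\cE(A)$ of degree at most three. In particular, this holds for any two equivalent idempotents $e,f$ with $ef=fe=0$.
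\end{lemma}

\begin{proof}
Set $V=(1-t)v_0+tv_1$, $L=(1-t)w_0+tw_1$ and $W=L+(g-LV)w$. Since $wV=g$, we have $WV=g$. Moreover $W(0)=w_0$ and $W(1)=w_1$, so $VW$ is the desired path. For the last statement, take $g=v_0=w_0=e$, choose $v_1\in fAe$ and $w_1\in eAf$ implementing the equivalence, and let $w=e+w_1$.
\end{proof}

To go beyond this situation we allow both factors to be quadratic. The resulting equations can be solved after rescaling the equivalence by a small parameter.

\begin{proposition}\label{p quartic}
Let $e,f$ be equivalent idempotents in $A$ such that
$$e\preceq(1-e)(1-f).$$
Then $e$ and $f$ are joined by a polynomial path in $\cE(A)$ of degree at most four.
\end{proposition}

\begin{proof}
Choose $v\in fAe$ and $w\in eAf$ with $wv=e$ and $vw=f$. By hypothesis, there are $x\in eA(1-e)$ and $y\in(1-f)Ae$ with $xy=e$. Note that $xe=0$ and $wy=0$. Given a scalar $\varepsilon\neq 0$ and elements $F\in Ae$, $G\in eA$, we set $s=t(1-t)$ and
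$$V(t)=(1-t)e+\varepsilon tv+sF,\qquad W(t)=(1-t)e+\varepsilon^{-1}(tw+sG).$$
Then $V(0)W(0)=e$ and $V(1)W(1)=f$. Using $(1-t)^2+t^2=1-2s$, we compute
$$\varepsilon\big(W(t)V(t)-e\big)=s(1-t)\Phi_1+st\,\Phi_2+s^2\Phi_3,$$
where the elements $\Phi_i\in eAe$ are given by
$$\begin{aligned}
\Phi_1&=Ge+we+\varepsilon(eF-2e)+\varepsilon^2ev,\\
\Phi_2&=wF+we+\varepsilon(Gv-2e)+\varepsilon^2ev,\\
\Phi_3&=GF.
\end{aligned}$$
It suffices to make these three elements vanish for some $\varepsilon\neq 0$. We look for a solution of the form
$$G=-w+x+\alpha,\qquad F=-e+v\beta+y(\gamma-we),\qquad \alpha,\beta,\gamma\in eAe.$$
Then $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is a continuous polynomial mapping from $\CC\times(eAe)^3$ to $(eAe)^3$, which is also defined at $\varepsilon=0$. The relations $xe=wy=0$ and $wv=xy=e$ give
$$\Phi(0,\alpha,\beta,\gamma)=\big(\alpha,\ \beta,\ \gamma+(xv-e)\beta+\alpha F\big).$$
Hence $\Phi$ vanishes at the origin. Its partial derivative there with respect to $(\alpha,\beta,\gamma)$ is triangular, with identity operators on the diagonal, and is therefore invertible. By the implicit function theorem, the equation $\Phi(\varepsilon,\alpha,\beta,\gamma)=0$ has a solution for every sufficiently small $\varepsilon$. For such a solution with $\varepsilon\neq 0$, the product $VW$ is the required path.
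\end{proof}

We now turn to von Neumann algebras, where we use the comparison theory of projections as presented in \cite[\S\S 6.2 and 6.3]{KR2}. We first record a standard consequence of that theory.

\begin{lemma}\label{l cancellation}
Let $p=p_1+p_2$ and $q=q_1+q_2$ be orthogonal sums of projections in a von Neumann algebra $M$, with $p\sim q$ and $p_1\sim q_1$. Then there is a central projection $z$ such that
$$zp_2\sim zq_2\quad\hbox{and}\quad (1-z)p\sim(1-z)q_1.$$
If $p$ is finite, we can take $z=1$.
\end{lemma}

\begin{proof}
The last statement is the cancellation property of finite projections. After a central decomposition, we may therefore assume that $p$ and $q$ are properly infinite.\smallskip

Suppose that $p=r+r'$, where $r'$ is equivalent to a subprojection of $r$. If $c$ is a central projection and $cr$ is finite, then $cp$ is finite, and hence zero. So $r$ is properly infinite. By the halving lemma $p$ is equivalent to a subprojection of $r$, and thus $p\sim r$. The same argument applies to $q$.\smallskip

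By the comparison theorem, $M$ therefore splits into four central summands, on each of which $p\sim p_i$ and $q\sim q_j$ for some $i,j\in\{1,2\}$. On the summand with $i=j=2$ we have $p_2\sim q_2$. On the other three we have $p\sim q_1$.
\end{proof}

The next lemma separates the directions in which the ranges of two idempotents are close from those in which they are far apart. This spectral splitting is familiar from the study of common complements by M. Lauzon and S. Treil \cite{LaTr04} and by Giol \cite{Gi05}; see also \cite{Gi12} for related work on finiteness.

\begin{lemma}\label{l dichotomy}
Let $e,f$ be equivalent idempotents in a von Neumann algebra $M\subseteq B(H)$. Then there is a central projection $z$ such that $ze$ and $zf$ are joined by a polynomial path in $\cE(zM)$ of degree at most three, and
$$(1-z)e\preceq(1-z)ef.$$
If $M$ is finite, we can take $z=1$.
\end{lemma}

\begin{proof}
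Let $p$ and $q$ be the range projections of $e$ and $f$. Then $pe=e$, $ep=p$, $qf=f$ and $fq=q$, so that $p\sim e\sim f\sim q$. Fix $0<\varepsilon<1$ with $\varepsilon\|1-e\|<1$. Let $q_2\leq q$ be the spectral projection of $h=q(1-p)q$ corresponding to $(\varepsilon^2,1]$, and put $q_1=q-q_2$. For $\xi\in q_1H$ we have
$$\|(1-p)\xi\|\leq\varepsilon\|\xi\|\quad\hbox{and}\quad \|(1-e)\xi\|=\|(1-e)(1-p)\xi\|\leq\varepsilon\|1-e\|\,\|\xi\|.$$
Thus $p$ and $e$ are bounded below on $q_1H$. In particular, $pq_1$ maps $q_1H$ bijectively onto $p_1H$ for a projection $p_1\leq p$ in $M$, and $p_1\sim q_1$. Also, since $efq_1=eq_1$ is bounded below on $q_1H$, there is $x\in M$ with $xefq_1=q_1$. Hence $q_1\preceq ef$.\smallskip

Put $p_2=p-p_1$, and let $z$ be given by Lemma \ref{l cancellation}. Then
$$(1-z)e\sim(1-z)p\sim(1-z)q_1\preceq(1-z)ef.$$

It remains to construct the cubic path in $zM$, so we may assume that $z=1$. Choose $u\in M$ with $u^*u=q_2$ and $uu^*=p_2$. Let $k$ be the inverse of $hq_2$ in $q_2Mq_2$, and define
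$$w=p+(u-p)k(1-p)\in pM.$$
Clearly $wp=p$. Since $k(1-p)q=kh=q_2$, we also have $wq=pq_1+u$, and this operator maps $qH$ bijectively onto $pH$. Hence there is $v\in qMp$ with $wv=p$ and $vwq=q$. We apply Lemma \ref{l cubic} to $w$ and
$$g=v_0=p,\qquad w_0=e,\qquad v_1=v,\qquad w_1=wf.$$
Its hypotheses hold because $ep=wp=p$ and $wfv=wv=p$. The endpoints of the resulting path are $pe=e$ and $vwf=vwqf=f$.
\end{proof}

\begin{theorem}\label{t von Neumann}
Let $M$ be a von Neumann algebra. Then any two homotopic idempotents in $M$ are joined by a polynomial path of idempotents of degree at most four. More precisely:
\begin{enumerate}[$(a)$]
\item $\pd(M)=0$ if $M$ is abelian;
\item $\pd(M)=3$ if $M$ is finite and not abelian;
\item $\pd(M)=4$ if $M$ is not finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e$ and $f$ be homotopic, so that $e\sim f$ and $1-e\sim 1-f$. Paths in finitely many central summands can be added without increasing the degree. Also, $P\mapsto 1-P$ turns a path from $1-e$ to $1-f$ into a path from $e$ to $f$. We apply Lemma \ref{l dichotomy} to both pairs, and set aside the central summands on which it provides a cubic path. We may then assume that
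$$e\preceq ef\quad\hbox{and}\quad 1-e\preceq(1-e)(1-f).$$
By comparing the range projections of $e$ and $1-e$, and decomposing once more, we may further assume that $e\preceq 1-e$ or $1-e\preceq e$. In the first case $e\preceq(1-e)(1-f)$, and Proposition \ref{p quartic} applies to $e$ and $f$. In the second case $1-e\preceq ef$, and it applies to $1-e$ and $1-f$. This proves that $\pd(M)\leq 4$.\smallskip

$(a)$ Homotopic idempotents are conjugate, and hence equal when $M$ is abelian.\smallskip

$(b)$ Lemma \ref{l dichotomy} gives $\pd(M)\leq 3$. A non-abelian von Neumann algebra contains two non-zero orthogonal equivalent projections. They are homotopic by Lemma \ref{l cubic}, and Proposition \ref{p obstructions}$(a)$ excludes a path of degree at most two.\smallskip

$(c)$ There is a non-zero properly infinite central projection $z$, which we can write as an orthogonal sum $z=r_1+r_2+r_3$ of projections equivalent to $z$. Let $e=r_1+r_2$ and $f=r_1$. Then $e\sim f$ and $1-e\sim 1-f$, so $e$ and $f$ are unitarily equivalent. They are homotopic because the unitary group of $M$ is connected. Proposition \ref{p obstructions}$(b)$ shows that $\pd(e,f)\geq 4$.
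\end{proof}

The same tools apply to the Calkin algebra of $\ell^2$ and to the Cuntz algebras. Recall that a unital purely infinite simple C$^*$-algebra contains a non-unitary isometry, and that $1\preceq a$ for each of its non-zero elements $a$ (see \cite[\S V.5]{Da96}).

\begin{corollary}\label{c purely infinite}
If $A$ is a unital purely infinite simple C$^*$-algebra, then $\pd(A)=4$.
\end{corollary}

\begin{proof}
Let $e$ and $f$ be homotopic idempotents. If $(1-e)(1-f)\neq 0$, Proposition \ref{p quartic} applies to them. If $ef\neq 0$, it applies to their complements. If both products vanish, then $f=1-e$, and Lemma \ref{l cubic} applies. Thus $\pd(A)\leq 4$.\smallskip

Now let $u$ be a non-unitary isometry, $e=uu^*$ and $f=ueu^*$. These projections are equivalent, $f\leq e$, $f\neq e$, and $(1-e)(1-f)=1-e\neq 0$. Propositions \ref{p quartic} and \ref{p obstructions}$(b)$ show that they are homotopic with $\pd(e,f)=4$.
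\end{proof}

\begin{remark}\label{r algebraic in B(H)}
In $B(\ell^2)$ there is also a bound for algebraic elements which does not depend on $\Lambda$. The components of $\cE_\Lambda(B(\ell^2))$ are the similarity classes, and they are determined by the dimensions of the eigenspaces {\rm(}see \cite[Corollary 17]{MZ18}{\rm)}. By a theorem of C.K. Fong and A.R. Sourour, every invertible operator on $\ell^2$ is a product of six operators of the form $1+x$ with $x^2=0$ \cite{FoSo86}. The formula in Remark \ref{r polygonal} therefore joins any two elements of a component by a path of degree at most twelve.
\end{remark}

We do not know the exact value of $\pd(C([0,1]^m,M_N))$, nor whether $\pd(A)$ can be infinite for a simple C$^*$-algebra $A$.

\section{Distances between connected components}\label{sec: distances}

We first confirm the self-adjoint half of the conjecture of Makai and Zem\'anek. Recall that $\delta(\Lambda)$ is the least distance between two different points of $\Lambda$.

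\begin{proposition}\label{p self-adjoint distance}
Let $A$ be a unital C$^*$-algebra and let $\Lambda\subset\RR$. If $a,b\in\cS_\Lambda(A)$ and $\|a-b\|<\delta(\Lambda)$, then $a$ and $b$ are joined by a path in $\cS_\Lambda(A)$. Consequently, different components of $\cS_\Lambda(A)$ are at distance at least $\delta(\Lambda)$, and this constant is optimal.
\end{proposition}

\begin{proof}
Put $r=\frac12\|a-b\|$ and $a_t=(1-t)a+tb$ for $0\leq t\leq 1$. Each $a_t$ is self-adjoint and lies within distance $r$ of $a$ or of $b$. Its spectrum is therefore contained in the union of the intervals $[\lambda_i-r,\lambda_i+r]$, which are pairwise disjoint. Choose a continuous function $\varphi:\RR\to\RR$ which equals $\lambda_i$ on the $i$-th interval. Then $t\mapsto\varphi(a_t)$ is a path in $\cS_\Lambda(A)$ from $a$ to $b$. The constant is optimal because the scalars $\lambda_i1$ lie in different components.
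\end{proof}

Without self-adjointness the conclusion fails as soon as there is a third root. The examples below are Cauchy-type matrices which solve a linear matrix equation with a rank-one term, a device familiar from the theory of Calogero--Moser systems. The algebra $M_N$ carries the operator norm.

\begin{theorem}\label{t distance zero}
Let $\Lambda=\{\lambda_1,\ldots,\lambda_n\}\subset\CC$ with $n\geq 3$.
\begin{enumerate}[$(a)$]
\item For every $N\geq 1$ there are two components of $\cE_\Lambda(M_N)$ whose distance is exactly $|\lambda_3-\lambda_1|/N$.
\item There are two different components of $\cE_\Lambda(B(\ell^2))$ whose distance is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
After an affine change of variable we may assume that $\lambda_1=1$, $\lambda_2=-1$ and $\lambda_3=\mu\neq\pm1$.\smallskip

$(a)$ Let $\theta_1<\cdots<\theta_N$ be positive numbers with sum $1$, and put $v_i=(\mu-1)\theta_i$. These numbers are distinct, and $v_i+v_j\neq 0$ for all $i,j$. As $\zeta\to\infty$ we have
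$$\prod_{i=1}^N\frac{\zeta-v_i}{\zeta+v_i}=1-\frac{2(\mu-1)}{\zeta}+\frac{2(\mu-1)^2}{\zeta^2}+O(\zeta^{-3}).$$
Hence there is a partial fraction expansion
\begin{equation}\label{eq partial fractions}
\Big(\frac{\zeta}{2}-1\Big)\prod_{i=1}^N\frac{\zeta-v_i}{\zeta+v_i}=\frac{\zeta}{2}-\mu+\sum_{j=1}^N\frac{c_j}{\zeta+v_j},\quad\hbox{with }\sum_{j=1}^Nc_j=\mu^2-1.
\end{equation}
Evaluation at $\zeta=v_i$ gives
\begin{equation}\label{eq eigenvalue}
\frac{v_i}{2}+\sum_{j=1}^N\frac{c_j}{v_i+v_j}=\mu\qquad(1\leq i\leq N).
\end{equation}

Let $v$ be the diagonal matrix with entries $v_i$, let $\xi$ be the column with all entries equal to $1$, and let $\eta$ be the row $(c_1,\ldots,c_N)$. We define
$$b=\frac{v}{2}+\Big(\frac{c_j}{v_i+v_j}\Big)_{i,j=1}^N\qquad\hbox{and}\qquad a=b-v.$$
By \eqref{eq eigenvalue} and the definition of $b$,
$$b\xi=\mu\xi,\qquad \eta b=\mu\eta,\qquad bv+vb=v^2+\xi\eta.$$
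In particular, $b$ commutes with $\xi\eta$, and $a^2=b^2-\xi\eta$. Moreover,
$$[b^2,v]=[b,bv+vb]=[b,v^2]=[bv+vb,v]=[\xi\eta,v].$$
So $a^2$ commutes with $v$, and is therefore diagonal. By \eqref{eq partial fractions} we have $a^2\xi=(\mu^2-\eta\xi)\xi=\xi$, which forces $a^2=1$. Consequently,
$$b^2-1=\xi\eta\qquad\hbox{and}\qquad (b-\mu)(b^2-1)=0.$$
Thus $a,b\in\cE_\Lambda(M_N)$. The spectral idempotent of $a$ at $\mu$ is zero, while that of $b$ is the rank-one idempotent $\xi\eta/(\mu^2-1)$. Hence $a$ and $b$ lie in different components.\smallskip

The matrices $a$ and $b$ depend continuously on $(\theta_1,\ldots,\theta_N)$, which ranges over a convex set. Their components therefore do not depend on this choice. Since $\|b-a\|=|\mu-1|\theta_N$, and $\theta_N$ can be taken arbitrarily close to $1/N$, the distance between these components is at most $|\mu-1|/N$. The reverse inequality holds because the trace is constant on each component and $\tr(b)-\tr(a)=\mu-1$.\smallskip

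$(b)$ Choose matrices $a_N,b_N\in M_N$ as above with $\|a_N-b_N\|\leq 2|\mu-1|/N$. Identify $\CC^N\oplus\ell^2\oplus\ell^2$ unitarily with $\ell^2$, and consider the operators
$$a_N\oplus 1\oplus(-1)\qquad\hbox{and}\qquad b_N\oplus 1\oplus(-1).$$
Their spectra lie in $\{1,-1,\mu\}$, and the corresponding eigenspaces have dimensions $(\infty,\infty,0)$ and $(\infty,\infty,1)$, respectively. As recalled in Remark \ref{r algebraic in B(H)}, they belong to two different components of $\cE_\Lambda(B(\ell^2))$ which do not depend on $N$. Letting $N\to\infty$ shows that these components are at distance zero.
\end{proof}

\begin{remark}
The commutative case, which is also raised in \cite{MZ18}, satisfies the conjectured bound. If $a,b\in\cE_\Lambda(A)$ commute and $a\neq b$, then $g=e_i(a)e_j(b)\neq 0$ for some $i\neq j$. The identity $(a-b)g=(\lambda_i-\lambda_j)g$ gives $\|a-b\|\geq\delta(\Lambda)$.
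\end{remark}

\end{document}
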